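\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Equilibria of finite local complexity]{Equilibria of finite local
complexity and applications to the crystallization problem in two and three
dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider classical particles in the plane and in space whose pair potential
is a finite sum of inverse powers, such as the Lennard-Jones or the Coulomb
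potential. We show that a Delone set of finite local complexity on which all
forces vanish is periodic. This proves the crystallization conjecture for
these potentials within the class of Delone sets of finite local complexity.
The result extends to mixtures and, in a stable form, to finite clusters. In
particular, no ideal quasicrystal is at rest under such forces. The proof is
based on unique continuation of equilibria from a half-space.
\end{abstract}
\maketitle

\section*{Introduction}
Most solids are periodic at low temperature, and it is an old problem to derive
this from the forces between their atoms. For classical particles with a pair
potential, the assertion that ground states are periodic is known as the
crystallization conjecture; see the surveys \cite{BL,Radin}. In the plane it
has been proved for certain potentials of Lennard-Jones type \cite{Theil} and,
very recently, for Coulomb interactions, see \cite{MS} and the work cited
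there. In three dimensions there is a result for a model with an additional
three-body term \cite{FT}. For the Lennard-Jones and Coulomb potentials in
space, the recent papers \cite{LW,MN} compare lattices with one another, so
that periodicity is assumed from the outset.

One difficulty is that periodic sets have highly ordered competitors. Arbitrary
stackings of close-packed layers, the vertex sets of Penrose tilings and the
model sets used for quasicrystals all have finite local complexity: they show
only finitely many patterns of any given size \cite{BG}. Aperiodic structures
of this kind are ground states of suitably designed interactions
\cite{Miekisz,Radin}. As far as we know, it has been open whether they can be
ground states, or even be at rest, under the usual forces. For a planar mixture
of dipoles, the numerical study \cite{SMRS} reports that no systematic rule
could be given for decorating a quasiperiodic tiling so that all forces cancel.
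The rigorous results known to us concern the line. There, Georgakopoulos and
Kolountzakis \cite{GK} proved that an equilibrium for a decreasing repulsive
force is equally spaced if it has a largest gap, and that an equilibrium for
the inverse square force is determined by its restriction to a half-line. See
\cite{Ferudun} for a recent classification in the latter case.

Here we settle the question in dimensions two and three, for all finite sums of
inverse powers and at all densities. By Theorem \ref{main}, an equilibrium of
identical particles which has finite local complexity is periodic. No
minimality or stability is assumed. The same holds for mixtures in the plane,
and for mixtures in space which are repetitive or have a common repulsive core.
We do not prove that ground states have finite local complexity, so the full
conjecture remains open. Our result shows that this property would suffice.

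We prove that a half-space determines the whole configuration, and then use
finite local complexity to turn this into periodicity. The second step is
modelled on an argument from spectral theory, due to Kotani \cite{Kotani} and
Remling \cite{Remling} for finitely valued sequences and to Klassert, Lenz and
Stollmann \cite{KLS} for Delone measures on the line. We combine it with the
half-space argument of Boyle and Lind \cite{BoyleLind}. The main work lies in
the first step. The proof in \cite{GK} counts zeros of an analytic function on
a line, and in higher dimensions no line need contain many particles. In fact,
in three dimensions the uniqueness statement fails for general mixtures.

Section \ref{S1} introduces the forces and the notion of equilibrium. Finite
local complexity and the passage from half-spaces to periodicity are treated in
Section \ref{S2}. Section \ref{S3} contains the analytic tools, and the main
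result is stated and proved in Section \ref{S4}. It is applied to finite
clusters and to the ground state energy in Section \ref{S5}. We close with
examples in Section \ref{S6}.

\section{Power law forces and equilibria}\label{S1}
Throughout, $d\in\{2,3\}$ and $B(x,r)$ is the open ball. We put
$g_s(x)=|x|^{-s}$ for $s>0$ and $g_0(x)=-\log|x|$. We fix a finite set $A$ of
\emph{species}, a finite set $S\subset[d-2,\infty)$ of exponents and pair
potentials
$$V_{ab}=\sum_{s\in S}c^s_{ab}\,g_s,\qquad a,b\in A,\quad c^s_{ab}\in\R .$$
We always assume that a particle can tell its own species from the others and
from the vacuum:
\begin{itemize}
\item[(V1)] $V_{aa}\neq0$ for all $a$, and $V_{aa}\neq V_{ab}$ for $b\neq a$.
\end{itemize}
The following condition is assumed only where stated. It holds if the
potentials have a repulsive core with a common exponent.
\begin{itemize}
\item[(V2)] For some $a\in A$ and $s\in S$, the numbers $c^s_{ab}$, $b\in A$,
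are all positive or all negative.
\end{itemize}
For one species both conditions just say that the potential is not zero.

A \emph{configuration} is a family $\Lambda=(\Lambda^a)_{a\in A}$ of disjoint
subsets of $\R^d$ such that, for some $\delta,R>0$, distinct particles have
distance at least $\delta$ and each $\Lambda^a$ meets every closed ball of
radius $R$. For one species this is a Delone set. We also write $\Lambda$ for
the union of the $\Lambda^a$. A configuration is \emph{periodic} if it is
invariant under a lattice of rank $d$. Convergence of configurations means
vague convergence of the counting measures of all species, with $\delta$ and
$R$ fixed. The configurations with given $\delta,R$ form a compact metrizable
space.

In order to include the Coulomb force, which is not summable, we work with
third derivatives. A \emph{source} is a family $\sigma=(\sigma_s)_{s\in S}$ of
bounded real functions on $\R^d$ such that
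$$D(\sigma)=\{y: \sigma_s(y)\neq0\text{ for some }s\}$$
has a uniformly bounded number of points in each unit ball. A \emph{potential
of} $\sigma$ is a real analytic function $U$ on $\R^d\setminus D(\sigma)$ with
\begin{equation}\label{third}
\partial^\alpha U(x)=\sum_{y}\sum_{s\in S}\sigma_s(y)\,\partial^\alpha g_s(x-y),
\qquad|\alpha|=3 .
\end{equation}
The series converges since $s+3>d$. We obtain a potential by subtracting from
each $g_s(\cdot-y)$ its second order Taylor polynomial at a base point
$x_0\notin D(\sigma)$ and summing. Any other potential differs from this one by
a polynomial of degree at most two.

\begin{definition}
A configuration $\Lambda$ is an \emph{equilibrium} if for every $a\in A$ the
source $\sigma_s=\sum_b c^s_{ab}1_{\Lambda^b}$ has a potential $\Phi_a$ with
$$\nabla\big(\Phi_a-V_{aa}(\cdot-x)\big)(x)=0\qquad\text{for all }x\in\Lambda^a .$$
\end{definition}

The function in brackets extends analytically to $x$. The field $\nabla\Phi_a$
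is unique, because an affine map vanishing on $\Lambda^a$ is zero.

\begin{remark}
(1) If $\min S>d-1$, the force
$-\sum_b\sum_{y\in\Lambda^b\setminus\{x\}}\nabla V_{ab}(x-y)$ on
$x\in\Lambda^a$ converges absolutely. If it vanishes for all particles, then
$\Lambda$ is an equilibrium. This applies to ground states, since their energy
cannot be lowered by moving one particle.

(2) For Coulomb forces, the free polynomial absorbs a uniform neutralizing
background as well as the dependence on the order of summation.
\end{remark}

\begin{lemma}\label{closed}
Let $\Lambda_n\to\Lambda$, where the $\Lambda_n$ are equilibria with potentials
$\Phi_{n,a}$. Then $\Lambda$ is an equilibrium, and
$\nabla\Phi_{n,a}\to\nabla\Phi_a$ locally uniformly on $\R^d\setminus\Lambda$.
\end{lemma}
\begin{proof}
Fix a base point $x_0\notin\Lambda$ and write $\Phi_{n,a}=\Psi_n+q_n$, where
$\Psi_n$ is the potential constructed above and $q_n$ is a polynomial. The
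$\Psi_n$ converge with all derivatives, locally uniformly off $\Lambda$. They
also converge near a particle once its own term is removed. The equilibrium
condition at $d+1$ particles which converge to affinely independent points of
$\Lambda^a$ now shows that the affine maps $\nabla q_n$ converge. Both claims
follow.
\end{proof}

We will often compare two equilibria $\Lambda_1,\Lambda_2$, and then use the
following notation. The function $U_a=\Phi_{1,a}-\Phi_{2,a}$ extends to a
potential of the source
$$\sigma^a_s=\sum_b c^s_{ab}\big(1_{\Lambda_1^b}-1_{\Lambda_2^b}\big),$$
and we write $D_a=D(\sigma^a)$. By (V1) and the equilibrium condition,
\begin{equation}\label{diff}
\Lambda_1^a\triangle\Lambda_2^a\subset D_a\subset\bigcup_b
\Lambda_1^b\triangle\Lambda_2^b,
\qquad \nabla U_a=0\ \text{ on }\Lambda_1^a\cap\Lambda_2^a .
\end{equation}

\section{Finite local complexity and half-spaces}\label{S2}
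The forces play no role in this section. Two configurations \emph{agree} on a
set if they have the same particles there, with the same species. Half-spaces
are open, and congruences preserve species.

\begin{definition}
A configuration $\Lambda$ has \emph{finite local complexity} if the set of
distances $\{|x-y|:x,y\in\Lambda\}$ is locally finite.
\end{definition}

Since a finite set is determined up to congruence by its distance matrix, this
means that for each $r$ there are only finitely many patches
$\Lambda\cap B(x,r)$, $x\in\Lambda$, up to congruence. The more common
definition with translations in place of congruences is more restrictive.

The \emph{hull} of $\Lambda$ is the closure of the set of its congruent copies.
If $\Lambda$ has finite local complexity, no new distances occur in the hull.
We call $\Lambda$ \emph{repetitive} if its hull is minimal under the group of
isometries. This is the case if every patch has a congruent copy in every
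sufficiently large ball.

We fix a locally finite set $\cD\subset[0,\infty)$.

\begin{lemma}\label{exact}
Let $\Gamma_n\to\Gamma$ and $\Gamma_n'\to\Gamma'$ be configurations with all
distances in $\cD$.
\begin{itemize}
\item[(a)] For every $r$ and all large $n$, $\Gamma_n$ agrees on $B(0,r)$ with
a congruent copy of $\Gamma$.
\item[(b)] Let $H$ be a half-space. Assume that $\Gamma_n$ and $\Gamma_n'$
eventually agree on each compact subset of $H$, and that
$0\in\Gamma_n^a\triangle\Gamma_n'^{\,a}$ for all $n$. Then $\Gamma$ and
$\Gamma'$ agree on $H$, and $0\in\Gamma^a\triangle\Gamma'^{\,a}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take $r'>r$ so that $\Gamma\cap B(0,r')$ spans $\R^d$ affinely and no
particle of $\Gamma$ has norm $r'$. The distance matrices of
$\Gamma_n\cap B(0,r')$ converge and have entries in $\cD$, so they are
eventually constant. Hence there are isometries $\gamma_n$ carrying
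$\Gamma\cap B(0,r')$ to $\Gamma_n\cap B(0,r')$. They tend to the identity, so
$\gamma_n\Gamma$ and $\Gamma_n$ eventually agree on $B(0,r)$.

(b) The first claim is clear. For the second we may assume
$0\in\Gamma_n^a\setminus\Gamma_n'^{\,a}$ for all $n$. Then $0\in\Gamma^a$.
Suppose that also $0\in\Gamma'^{\,a}$, so that there are $y_n\in\Gamma_n'$ with
$0\ne y_n\to0$. Choose common particles $p_n^0,\dots,p_n^d$ of $\Gamma_n$ and
$\Gamma_n'$ which converge to affinely independent points. The numbers
$|p_n^j|$ and $|p_n^j-y_n|$ lie in $\cD$ and have the same limit, so they are
eventually equal. But then all $p_n^j$ lie in the hyperplane bisecting $0$ and
$y_n$, a contradiction.
\end{proof}

The next proposition is the form in which we use the ideas of
\cite{BoyleLind,KLS,Kotani,Remling}.

\begin{prop}\label{oracle}
Let $Y_0\subset Y$ be compact sets of configurations which are invariant under
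isometries and have all distances in $\cD$. Assume that no element of $Y_0$
agrees on a half-space with a different element of $Y$. Then there is $r>0$
such that no element of $Y_0$ agrees on a ball of radius $r$ with a different
element of $Y$. Moreover, $Y_0$ is finite up to congruence and its elements are
periodic.
\end{prop}
\begin{proof}
If there is no such $r$, there are distinct $\Gamma_n\in Y_0$, $\Gamma_n'\in Y$
which agree on a ball of radius $n$. Enlarge this ball concentrically until its
boundary contains a point where they differ. After an isometry this point is
$0$ and the ball is $B(r_ne_d,r_n)$ with $r_n\ge n$. Along a subsequence, Lemma
\ref{exact}(b) gives a pair which contradicts the assumption.

Thus a pair $(\Gamma,x)$ with $x\in\Gamma\in Y_0$ is determined up to congruence
by the patch $\Gamma\cap B(x,r)$ with its centre $x$. So there are finitely
many such pairs up to congruence. In particular, the symmetry group of $\Gamma$
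has finitely many orbits on $\Gamma$. It is therefore a discrete cocompact
group of isometries, and by Bieberbach's theorem it contains a lattice of
translations.
\end{proof}

\begin{lemma}\label{transl}
If $\Gamma_1,\Gamma_2$ lie in the hull of a repetitive configuration and agree
on a half-space, then they lie in one compact set which is minimal under
translations.
\end{lemma}
\begin{proof}
Let $X$ be a subset of the hull which is minimal under translations. The union
of the sets $\gamma X$, $\gamma\in O(d)$, is closed and invariant under all
isometries, so it is the whole hull. Hence the closure of the translation orbit
of each $\Gamma_i$ is minimal. Moving the origin far into the half-space, we
see that the two closures intersect. So they coincide.
\end{proof}

\section{Fields with many zeros}\label{S3}
In this section we study the fields $\nabla U_a$ of \eqref{diff}. We write
$x=(x',t)\in\R^{d-1}\times\R$ and $H=\{t>0\}$, and call the $t$-direction
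vertical. We fix a source $\sigma$ with $D(\sigma)\cap H=\emptyset$ and a
potential $U$ of $\sigma$.

We need two extensions to complex arguments. Let $t\ge1$, $y\notin H$,
$v\in\R^d$ and $Q=\sum_j(x_j+iv_j-y_j)^2$.
\begin{itemize}
\item[(i)] If $v=(0,\tau)$, then $Q$ is the product of the two numbers
$t-y_d+i(\tau\pm|x'-y'|)$, whose real part is at least $1$. Hence
$Q\notin(-\infty,0]$ and $|Q|\ge|x-y|^2/(1+|\tau|)^2$.
\item[(ii)] If $v=(v',0)$ with $|v'|\le t-1$, then
$\Re Q=|x-y|^2-|v'|^2\ge|x-y|^2/t$.
\end{itemize}
By \eqref{third}, the third derivatives of $U$ therefore extend holomorphically
in the last variable to $\Re z\ge1$, with a bound $C|z|^N$. For real $t$ they
extend in the first variables to $|v'|\le t-1$, with a bound $Ct^N$. Both
bounds are uniform in $x'$. Integrating twice and increasing $N$, we get the
same extensions and bounds for $\nabla U$. These are uniform in $x'$ provided
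that $\nabla U$ and $\nabla^2U$ are bounded on $\{t\ge1\}$.

The first lemma adapts the argument of \cite[Theorem 4]{GK}.

\begin{lemma}\label{line}
Assume that $\nabla U(x',t_j)=0$ for some $x'$ and a strictly increasing
sequence $t_j\to\infty$ with $\sum1/t_j=\infty$. Then each $\sigma_s$ sums to
zero over every set
$$\{y:\ y_d=h,\ |y'-x'|=r\},\qquad h\in\R,\ r\ge0 .$$
In particular, the line $\{x'\}\times\R$ misses $D(\sigma)$, and $\nabla U$
vanishes on the whole line.
\end{lemma}
\begin{proof}
The components of $z^{-N}\nabla U(x',z)$ are bounded and holomorphic on
$\Re z>1$, and their zeros violate the Blaschke condition. So
$\nabla U(x',t)=0$ for all $t>0$. Let $m_s(\zeta)$ be the sum in the statement,
where $\zeta=h+ir$. Then \eqref{third} gives
$$\sum_\zeta\sum_s m_s(\zeta)\,\partial_t^3
\big((t-\zeta)(t-\bar\zeta)\big)^{-s/2}=0,\qquad t>0,$$
with $-\frac12\log$ in place of the power if $s=0$. Here $\zeta$ runs through a
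locally finite set.

Fix $\zeta_0$ and $T>|\zeta_0|$. On the disc $|t|<T$ the terms with
$|\zeta|>2T$ are holomorphic and of size $O(|m_s(\zeta)||\zeta|^{-s-3})$, so
their sum is holomorphic. Continue the finitely many other terms along a path
in the disc which runs from the positive axis to $\zeta_0$ and avoids all other
singular points. Suppose that $m_s(\zeta_0)\neq0$ for some $s$, and take the
largest such $s$. The corresponding term grows like $|t-\zeta_0|^{-s/2-3}$ if
$\zeta_0\notin\R$, and like $|t-\zeta_0|^{-s-3}$ if $\zeta_0\in\R$. All other
terms are of lower order. This is impossible.

The case $r=0$ shows that the line misses $D(\sigma)$. So $\nabla U$ is real
analytic along the whole line, and it vanishes there.
\end{proof}

For a function $w$ on $\R^{d-1}$ we put
$$Z(w)=\{x':\ w(x')=0,\ \nabla w(x')=0\}.$$
The following proposition is our main tool. It describes a field with many
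zeros far away from its source.

\begin{prop}\label{blowup}
Assume that $\sigma\neq0$ and that $\nabla U$ has a zero in every closed ball
of radius $R$ contained in $H$. Then there are $\kappa>0$, a bounded real
solution $w\neq0$ of $\Delta w+\kappa^2w=0$ on $\R^{d-1}$, numbers $M_n>0$ and
points $p_n=(x_n',t_n)$ with $t_n\to\infty$ such that
$$M_n^{-1}\nabla U(p_n+x)\longrightarrow\nabla\big(e^{-\kappa t}w(x')\big)$$
locally uniformly on $\R^d$. In particular, if $\nabla U(q_n)=0$ and
$q_n-p_n\to(x',t)$, then $x'\in Z(w)$. Thus $Z(w)$ meets every closed ball of
radius $R$.
\end{prop}
\begin{proof}
Write $f=\nabla U$ and let $\|\cdot\|$ be the supremum over $x'\in\R^{d-1}$.

\smallskip
\textit{Step 1: The rate of decay.} On $\{t\ge1\}$ the second derivatives of
$f$ are bounded. Given $x$ in this set, choose zeros of $f$ within distance $R$
of the vertices of a large simplex of fixed shape placed above $x$. The first
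order Taylor polynomial of $f$ at $x$ is $O(1)$ at these zeros, so its
coefficients are $O(1)$. Hence $f$ and $\nabla f$ are bounded on $\{t\ge1\}$,
and the bounds from (i) and (ii) hold for $f$ uniformly in $x'$. Let
$$\kappa=-\limsup_{t\to\infty}\frac1t\log\|f(\cdot,t)\|\in[0,\infty].$$
For $0<k<\kappa$ the function $e^{k(z-1)}z^{-N}f(x',z)$ has exponential type on
$\Re z\ge1$, is bounded on $[1,\infty)$, and is bounded by $C$ on $\Re z=1$. By
the Phragm\'en--Lindel\"of theorem it is bounded on both quadrants, and hence
bounded by $C$ on the half-plane. If $\kappa=\infty$ we get $f=0$ on $H$, and
Lemma \ref{line} gives $\sigma=0$. So $\kappa<\infty$ and, with a new constant,
\begin{equation}\label{decay}
\|f(\cdot,z)\|\le C|z|^Ne^{-\kappa\Re z},\qquad\Re z\ge1 .
\end{equation}

\smallskip
\textit{Step 2: The choice of the heights.} Put $G(z)=e^{\kappa z}f(\cdot,z)$,
so that $\|G(z)\|\le C|z|^N$. By the definition of $\kappa$ there are
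$T_n\to\infty$ and $\varepsilon_n\downarrow0$ with
$$\log T_n+\big|\log\|G(T_n)\|\big|=o(\varepsilon_nT_n).$$
Let $G_n(z)=G(z)\exp(-\varepsilon_n(z-T_n)^2/T_n)$, and let $t_n$ maximize
$\|G_n\|$ on $[1,\infty)$. From $\|G_n(t_n)\|\ge\|G(T_n)\|$ we get
$$(t_n/T_n-1)^2\le o(1)\big(1+\log_+(t_n/T_n)\big),$$
and so $t_n/T_n\to1$. For large $n$ we also get
$\|G_n\|\le e^{\varepsilon_nT_n}\|G_n(t_n)\|$ on the disc of radius $T_n/2$
around $t_n$. We apply the two constants theorem on the upper and the lower
half of this disc. Seen from $t_n+z$, the semicircle has harmonic measure
$O(|z|/T_n)$. Therefore
$$\|G_n(t_n+z)\|\le e^{C\varepsilon_n|z|}\,\|G_n(t_n)\| .$$
The quotient of the Gaussian factors at $t_n+z$ and at $t_n$ tends to $1$.
Hence $\|G(t_n+z)\|\le(1+o(1))\|G(t_n)\|$, locally uniformly in $z\in\C$.
Cauchy's estimate on arbitrarily large circles gives
$\|G'(t_n+z)\|=o(\|G(t_n)\|)$. With $M_n=\|f(\cdot,t_n)\|$ we conclude that
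\begin{equation}\label{vertical}
\big\|f(\cdot,t_n+t)-e^{-\kappa t}f(\cdot,t_n)\big\|=o(M_n),
\end{equation}
locally uniformly in $t\in\R$. Moreover,
$M_n\ge e^{-\kappa t_n}\|G(T_n)\|=e^{-(\kappa+o(1))t_n}$.

\smallskip
\textit{Step 3: The limit.} By (ii) and the three lines theorem,
$$|f(x'+iv',t_n)|\le M_n\big(Ct_n^N/M_n\big)^{|v'|/(t_n-1)}
\le M_ne^{(\kappa+o(1))|v'|}$$
for $|v'|\le t_n-1$. Choose $x_n'$ with $|f(x_n',t_n)|\ge M_n/2$. By Montel's
theorem, a subsequence of $f(x_n'+\cdot,t_n)/M_n$ converges to an entire map
$W$ with $|W(0)|\ge1/2$ and $|W(x'+iv')|\le e^{\kappa|v'|}$. By
\eqref{vertical}, $f(p_n+x)/M_n$ converges to $e^{-\kappa t}W(x')$.

The assumption on the zeros of $f$ shows that $W$ has a zero. For $\kappa=0$ it
would be a nonzero constant, so $\kappa>0$. A limit of gradients is curl free,
whence $W_j=-\partial_jW_d/\kappa$ for $j<d$. Thus the limit is
$\nabla(e^{-\kappa t}w)$ with $w=-W_d/\kappa\neq0$. By the Paley--Wiener
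theorem, $\widehat w$ is supported in $\{|\xi|\le\kappa\}$.

\smallskip
\textit{Step 4: There are no frequencies below $\kappa$.} Let $0<k<\kappa$ and
let $\varphi$ be a Schwartz function on $\R^{d-1}$ with $\widehat\varphi$
supported in $\{|\xi|\le k\}$. We claim that
$$F(z)=\int\varphi(x')\,\partial_tU(x',z)\,dx'$$
vanishes. By \eqref{decay} we have $|F''(z)|\le C|z|^Ne^{-\kappa\Re z}$ for
$\Re z\ge2$. By the Paley--Wiener theorem for the half-line, $F''$ is the
Laplace transform of a distribution $\nu$ supported in $[\kappa,\infty)$. On
the other hand,
\begin{equation}\label{series}
F''(z)=\sum_{y,s}\sigma_s(y)\int\varphi(x')\,\partial_t^3g_s(x'-y',z-y_d)\,dx' .
\end{equation}
By (i), the partial sums have a common polynomial bound on $\Re z=2$. So they
converge as tempered distributions on this line, and $\nu$ can be computed term
by term.

If $s=d-2$, then $\partial_tg_s$ is a multiple of the Poisson kernel
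$\int e^{i\xi\cdot x'-|\xi|t}d\xi$. The inverse Laplace transforms of these
terms are supported in $[0,k]$. If $s>d-2$, we use M.~Riesz's formula
\cite{Riesz}
$$g_s(x',t)=c_s\iint_{\lambda>|\xi|}e^{i\xi\cdot x'-\lambda t}\,
(\lambda^2-|\xi|^2)^{(s-d)/2}\,d\xi\,d\lambda,\qquad t>0 .$$
(For imaginary $x'$ with $|x'|<t$ it follows from Lorentz invariance and
homogeneity, and it extends analytically to real $x'$.) It shows that on
$(k,\infty)$ the inverse Laplace transform of the integral in \eqref{series} is
the function
$$-c_s\lambda^3e^{\lambda y_d}\int\widehat\varphi(-\xi)\,e^{-i\xi\cdot y'}
(\lambda^2-|\xi|^2)^{(s-d)/2}\,d\xi .$$
This function is holomorphic on $\Re\lambda>k$. Since $y_d\le0$, integration by
parts bounds it by $Ce^{ky_d}(1+|y'|)^{-d}$, locally uniformly in $\lambda$.
This bound is summable over $y\in D(\sigma)$. Hence $\nu$ is a real analytic
function on $(k,\infty)$. It vanishes on $(k,\kappa)$, and so $\nu=0$. Thus
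$F''=0$, and $F=0$ by \eqref{decay}.

We apply this to the translates $\varphi(\cdot-x_n')$ at $z=t_n$. By dominated
convergence, $\int\varphi w=0$. So $\widehat w$ is supported in
$\{|\xi|=\kappa\}$.

\smallskip
\textit{Step 5: The equation.} This is an instance of spectral synthesis, cf.\
\cite{Herz}. Let $\psi$ be a test function, $P(\xi)=|\xi|^2-\kappa^2$, and
$\psi_\eta=P\psi\,\chi(P/\eta)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near
$0$. Then $\|\psi_\eta\|_2=O(\eta^{3/2})$ and
$\|\Delta\psi_\eta\|_2=O(\eta^{-1/2})$. Since $w$ is bounded,
$$|\langle\widehat w,P\psi\rangle|=|\langle\widehat w,\psi_\eta\rangle|
\le C\|\widehat{\psi_\eta}\|_1
\le C\|\psi_\eta\|_2^{(5-d)/4}\|\Delta\psi_\eta\|_2^{(d-1)/4}
=O(\eta^{(4-d)/2}).$$
Letting $\eta\to0$ gives $\Delta w+\kappa^2w=0$.
\end{proof}

For $d=2$ no such $w$ exists, because $\cos(\kappa x'+\theta)$ has no double
zero. For $d=3$ there are examples, such as $\sin x_1\sin x_2$. In this case we
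need a uniform bound on $Z(w)$. The subharmonic function in the proof is a
variant of one used by Dong \cite{Dong}.

\begin{lemma}\label{count}
Let $\kappa>0$ and let $w\neq0$ be a bounded real solution of
$\Delta w+\kappa^2w=0$ on $\R^2$. If $Z(w)$ meets every closed disc of radius
$R$, then the number of points of $Z(w)$ in a unit disc is bounded
independently of the disc.
\end{lemma}
\begin{proof}
For $p\in\R^2$ let $p^*$ be a maximum point of $|w(x)|e^{-|x-p|}$, and put
$w_p=w(p^*+\cdot)/w(p^*)$. Then $w_p(0)=1$ and
$$|w_p(x)|\le e^{|x+p^*-p|-|p^*-p|}\le e^{|x|}.$$
By interior estimates, all derivatives of the $w_p$ are locally bounded,
uniformly in $p$.

We claim that $|p^*-p|$ is bounded. Otherwise some sequence of the $w_p$
converges to a solution $\tilde w$ with $\tilde w(0)=1$,
$Z(\tilde w)\neq\emptyset$ and, after a rotation, $|\tilde w(x)|\le e^{x_1}$.
The bounded function $e^{-x_1}\tilde w$ is annihilated by
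$\Delta+2\partial_1+1+\kappa^2$. So its Fourier transform is supported in the
two points $(0,\pm\sqrt{1+\kappa^2})$, and
$$\tilde w=c\,e^{x_1}\cos\big(\sqrt{1+\kappa^2}\,x_2+\theta\big),\qquad c\ne0 .$$
Then $Z(\tilde w)$ is empty. This contradiction proves the claim.

It remains to bound the number of points of $Z(w_p)$ in a fixed disc around
$0$. With the Wirtinger derivatives and $\beta=\kappa/2$, put
$v=(\partial w_p,\beta w_p)\in\C^2$ and $q=|v|^2$. We have
$\partial\bar\partial v=-\beta^2v$. Moreover,
$\bar\partial v=\beta(-\bar v_2,\bar v_1)$ is orthogonal to $v$ and has length
$\beta|v|$. Hence
$$\partial q=\langle\partial v,v\rangle,\qquad
\partial\bar\partial q=|\partial v|^2-\beta^2q .$$
By the Cauchy--Schwarz inequality, $\partial\bar\partial\log q\ge-\beta^2$
wherever $q>0$. So $u=\log q+\beta^2|x|^2$ is subharmonic on $\R^2$. It
satisfies $u(0)\ge2\log\beta$ and is locally bounded above, uniformly in $p$.
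By Jensen's formula, the mass of $\Delta u$ on a fixed disc is bounded
uniformly in $p$. Near a point $z\in Z(w_p)$ we have $u\le2\log|x-z|+O(1)$, so
$\Delta u$ has an atom of mass at least $4\pi$ at $z$.
\end{proof}

\section{The main result}\label{S4}
We can now prove that equilibria of finite local complexity are crystals.

\begin{theorem}\label{main}
Let $\Lambda$ be an equilibrium of finite local complexity in $\R^d$. Then
$\Lambda$ is periodic in each of the following cases:
\begin{itemize}
\item[(a)] $d=2$;
\item[(b)] $d=3$ and $\Lambda$ is repetitive;
\item[(c)] $d=3$ and {\rm(V2)} holds.
\end{itemize}
In particular, for identical particles every equilibrium of finite local
complexity in $\R^2$ or $\R^3$ is periodic.
\end{theorem}

The theorem will follow from Proposition \ref{oracle} and the next result,
whose parts (a) and (c) do not require finite local complexity.

\begin{theorem}\label{unique}
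Two equilibria $\Lambda_1,\Lambda_2$ which agree on a half-space are equal in
each of the following cases:
\begin{itemize}
\item[(a)] $d=2$;
\item[(b)] $d=3$ and both lie in the hull of a repetitive equilibrium of finite
local complexity;
\item[(c)] $d=3$, {\rm(V2)} holds and $\Lambda_2$ is periodic.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that the half-space is $H$. Suppose $\Lambda_1\neq\Lambda_2$, and
let $I=\{a:D_a\neq\emptyset\}$. By \eqref{diff}, $I$ is not empty,
$\Lambda_1^a=\Lambda_2^a$ for $a\notin I$, and Proposition \ref{blowup} applies
to $U_a$ for $a\in I$. For $d=2$ this is already a contradiction, as noted
before Lemma \ref{count}. So (a) holds. From now on $d=3$ and $\pi(x',t)=x'$.

\smallskip
(b) We first explain the plan. The results of Section \ref{S3} force the
particles onto a locally finite family of vertical lines. A line which is
occupied often in $H$ carries no difference between $\Lambda_1$ and
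$\Lambda_2$. By recurrence there are wide vertical cylinders in which all
occupied lines are of this kind. In the limit we get a second pair of
equilibria, which agree on a half-space with vertical boundary. Its field
vanishes on whole lines, and that is too much for Lemma \ref{count}.

By Lemma \ref{transl}, $\Lambda_1$ and $\Lambda_2$ lie in a compact set $X$
which is minimal under translations. By Lemma \ref{closed} it consists of
equilibria.

\smallskip
\textit{Step 1: There are few lines.} Let $a\in I$, and take $p_n$ and $w$ from
Proposition \ref{blowup}. A subsequence of $\Lambda_2-p_n$ converges to some
$\Gamma\in X$, and $\pi\Gamma^a\subset Z(w)$. By Lemma \ref{count} there is $K$
such that $\pi\Gamma^a$ has at most $K$ points in each open unit disc. This
property passes to translates and to limits. So it holds for all elements of
$X$.

\smallskip
\textit{Step 2: There are wide cylinders of agreement.} Call $(x',a)$ a
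\emph{labelled line} of $\Gamma\in X$ if $a\in I$ and $x'\in\pi\Gamma^a$. Fix
$\rho>0$. Let $m$ be the largest number of labelled lines that an element of
$X$ has over an open disc of radius $\rho$. It is finite by Step 1. Let $O$ be
the set of those $\Gamma\in X$ whose particles in $\{|x'|<\rho,\ |t|<h\}$
occupy $m$ labelled lines. This set is open in $X$, and we choose $h$ so that
it is not empty.

By minimality, $\{v:\Lambda_1-v\in O\}$ is relatively dense in $\R^3$. So it
contains points $(v_j',t_j)$ such that $(v_j')$ is bounded, $t_1>h$ and
$2h<t_{j+1}-t_j\le C$. Each $j$ provides a set $Q_j$ of $m$ labelled lines of
$\Lambda_1$. They lie over the disc $B(v_j',\rho)$ and are occupied at heights
in $(t_j-h,t_j+h)$. By Step 1 there are only finitely many different $Q_j$.
Hence one of them, say $Q$, occurs for a set $J$ of indices with
$\sum_{j\in J}1/t_j=\infty$. Let $B=B(v_j',\rho)$ for one $j\in J$.

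The lines in $Q$ are occupied in $H$, so they are labelled lines of $\Lambda_2$
as well. Since $m$ is maximal, neither $\Lambda_1$ nor $\Lambda_2$ has any
other labelled line over $B$. If $(x',a)\in Q$, then the line over $x'$ misses
$D_a$ by Lemma \ref{line}. By \eqref{diff}, $\Lambda_1$ and $\Lambda_2$
therefore agree on $B\times\R$.

\smallskip
\textit{Step 3: The second pair.} The set where $\Lambda_1$ and $\Lambda_2$
differ has a nonempty, locally finite projection. Enlarge $B$ concentrically
until its boundary first meets this projection. We obtain a point
$y_\rho\in\Lambda_1^a\triangle\Lambda_2^a$ on the boundary of a cylinder of
agreement of radius at least $\rho$. Along a suitable sequence $\rho\to\infty$,
the species $a\in I$ is constant, $\Lambda_i-y_\rho$ converges to some
$\Lambda_i'\in X$, and the translated cylinders converge to a half-space $H'$
with vertical boundary. By Lemma \ref{exact}(b), $\Lambda_1'$ and $\Lambda_2'$
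agree on $H'$, and the source of the corresponding function $U_a'$ is not zero.

Over any closed disc of radius $R$, the particles of $\Lambda_1^a\cap H$ occur
at heights with bounded gaps, and they lie on finitely many lines. Lemma
\ref{line} applies to one of these lines, so $\nabla U_a$ vanishes on all of
it. By Lemma \ref{closed} this passes to the limit: every closed ball of radius
$R$ in $H'$ meets a vertical line on which $\nabla U_a'$ vanishes. We apply
Proposition \ref{blowup} to $U_a'$ and $H'$. Since vertical lines are parallel
to $\partial H'$, the resulting set $Z(w)$ contains a whole line. This
contradicts Lemma \ref{count}.

\smallskip
(c) Let $a\in I$. Step 1, with $X$ the set of translates of $\Lambda_2$, shows
that $\pi\Lambda_2^a$ is locally finite. So the period lattice of $\Lambda_2$
has a discrete projection, and it must contain a nonzero vertical vector. Hence
Lemma \ref{line} applies to $U_a$ on every vertical line through $\Lambda_2^a$.
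These lines miss $D_a$, and so $\Lambda_2^a\subset\Lambda_1^a$. This inclusion
also holds for $a\notin I$.

Now take $a$ and $s$ from (V2). Then
$\sigma^a_s=\sum_bc^s_{ab}1_{\Lambda_1^b\setminus\Lambda_2^b}$ has constant
sign and is not zero. In particular $a\in I$. By Lemma \ref{line}, $\sigma^a_s$
sums to zero over every horizontal circle around some vertical line. These
circles cover $\R^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hull $Y$ of $\Lambda$ consists of equilibria by Lemma \ref{closed}. In
cases (a) and (b), Theorem \ref{unique} allows us to apply Proposition
\ref{oracle} with $Y_0=Y$.

In case (c), let $Y_0\subset Y$ be minimal under isometries. Its elements are
periodic by (b). By Theorem \ref{unique}(c), Proposition \ref{oracle} applies
and provides a radius $r$. By Lemma \ref{exact}(a), a congruent copy of
$\Lambda$ agrees on a ball of radius $r$ with an element of $Y_0$. So the two
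are equal, and $\Lambda$ is periodic.
\end{proof}

\begin{remark}
For $d\ge4$ the set $Z(w)$ need not be discrete, and we do not know whether the
theorem remains true.
\end{remark}

\section{Application to finite clusters and ground states}\label{S5}
In this section we show that the main result is stable. We assume that $d=2$ or
that (V2) holds. We fix $\delta$, $R$ and a locally finite set $\cD$, and let
$\cE$ be the set of all equilibria with these constants and with distances in
$\cD$.

\begin{coro}\label{finite}
Up to congruence, $\cE$ consists of finitely many periodic configurations.
There is $r>0$ such that two elements of $\cE$ which agree on a ball of radius
$r$ are equal.
\end{coro}
\begin{proof}
The set $\cE$ is compact by Lemma \ref{closed}. By Theorems \ref{main} and
\ref{unique}, Proposition \ref{oracle} applies with $Y_0=Y=\cE$.
\end{proof}

The next theorem says that a large region which is built from a given finite
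set of shapes, and in which the forces are small, is a single perfect crystal.

\begin{theorem}\label{local}
Let $\min S>d-1$. There are $\varepsilon,L>0$ with the following property. Let
$\Gamma$ be a finite or infinite system of particles with mutual distances at
least $\delta$, and let $\Omega\subset\R^d$ be nonempty and connected. Assume
that for every $x\in\Omega$
\begin{itemize}
\item the distances between the particles in $B(x,L)$ belong to $\cD$,
\item each closed ball of radius $R$ in $B(x,L)$ contains all species,
\item the force on each particle in $B(x,L)$ has norm at most $\varepsilon$.
\end{itemize}
Then $\Gamma$ agrees on $\Omega$ with an element of $\cE$.
\end{theorem}
\begin{proof}
Take $r$ from Corollary \ref{finite}. We claim that, for suitable $\varepsilon$
and $L$, the three conditions at $x$ imply that $\Gamma$ agrees on $B(x,r+1)$
with some $\Lambda_x\in\cE$. Otherwise there are counterexamples $\Gamma_n$
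with $x=0$ and $L=1/\varepsilon=n$. A subsequence converges vaguely to a
configuration with distances in $\cD$. The forces are uniformly summable, so
they vanish in the limit, and the limit belongs to $\cE$. This contradicts
Lemma \ref{exact}(a), whose proof only involves the particles in a fixed ball.

If $x,y\in\Omega$ and $|x-y|<1$, then $\Lambda_x$ and $\Lambda_y$ agree on
$B(x,r)$ and are therefore equal. So $\Lambda_x$ is constant on $\Omega$.
\end{proof}

Finally, consider one species with potential $V$ and $\min S>d$. For finite
$F\subset\R^d$ let $E(F)=\frac12\sum_{x\neq y\in F}V(x-y)$. We assume that the
ground state energy per particle $e_\infty=\inf_FE(F)/\#F$ is finite, as is the
case for the Lennard-Jones potential \cite{BL}. We call a Delone set $\Lambda$
\emph{optimal} if the sets $F_n=\Lambda\cap B(0,n)$ satisfy
$\liminf E(F_n)/\#F_n=e_\infty$. An optimal set may have defects of density
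zero, so it need not be an equilibrium.

\begin{coro}
If there is an optimal Delone set of finite local complexity, then there is a
periodic one.
\end{coro}
\begin{proof}
Let $\Lambda$ be the given set, and use its constants to define $\cE$. Along a
subsequence, $E(F_n)=e_\infty\#F_n+o(n^d)$. On finite sets with mutual
distances at least $\delta/2$, the forces are uniformly bounded, and so is the
Hessian of $E$ as an operator on $\ell^2$. Moving each particle of $F_n$ by a
small fixed multiple of the force acting on it thus lowers $E$ by at least a
constant times the sum of the squared forces. By the definition of $e_\infty$
this sum is $o(n^d)$. So all but $o(n^d)$ particles of $F_n$ feel a force of
norm at most $\varepsilon$ in $\Lambda$. By Theorem \ref{local}, for each fixed
$\rho$ and all $x\in B(0,n)$ outside a set of volume $o(n^d)$, $\Lambda$ agrees
on $B(x,\rho)$ with an element of $\cE$.

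Suppose that each of the finitely many crystals in $\cE$ has energy per
particle larger than $e_\infty$. Put
$e(y)=\frac12\sum_{z\in\Lambda\setminus\{y\}}V(y-z)$. The interaction across
the boundary of a ball of radius $\rho$ is $o(\rho^d)$. For large $\rho$ we
therefore have
$$\sum_{y\in\Lambda\cap B(x,\rho)}\big(e(y)-e_\infty\big)\ge1$$
at all the points $x$ found above, and the sum is bounded for all other $x$.
Integration over $x\in B(0,n)$ gives $E(F_n)-e_\infty\#F_n\ge cn^d$ with $c>0$,
a contradiction.
\end{proof}

\section{Systems generated by tilings and layers}\label{S6}
We describe two classes of structures to which the results apply, and one which
marks their limit.

\medskip
\textbf{Example - decorated tilings.} Take a repetitive tiling of finite local
complexity, for instance a Penrose, a pinwheel or an icosahedral tiling
\cite{BG}. Place finitely many particles in each tile, by a rule which depends
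only on a bounded neighbourhood of the tile. The resulting configuration is
repetitive and has finite local complexity. By Theorem \ref{main}, it is not an
equilibrium unless it is periodic. This covers Lennard-Jones mixtures, ionic
systems and the planar dipolar mixtures $V_{ab}=m_am_b|x|^{-3}$ with distinct
moments $m_a\neq0$. In particular, for the system of \cite{SMRS} no local
decoration rule yields an aperiodic structure in exact equilibrium. If a
quasicrystal relaxes to an aperiodic equilibrium under Lennard-Jones forces,
then infinitely many different distances occur in it below some fixed bound.

\medskip
\textbf{Example - close packings.} There are uncountably many ways to stack
triangular layers into a close packing of equal spheres in $\R^3$. All of them
lie in one lattice, so they share $\delta$, $R$ and $\cD$. By Corollary
\ref{finite}, at any given density only finitely many of them are equilibria
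for the Lennard-Jones potential, up to congruence, and these are periodic.

\medskip
\textbf{Example - an invisible layer.} Let $d=3$, $A=\{1,-1\}$ and
$V_{ab}=ab\,|x|^{-s}$ with $s>2$. Then (V1) holds and (V2) fails. Let
$\Lambda_2$ be $\Z^3$ with the charge $(-1)^{x_3}$ at $x$. Every particle is a
centre of symmetry, so $\Lambda_2$ is an equilibrium. We obtain $\Lambda_1$ by
adding the charges $(-1)^{i+j}$ at the points $(i+\frac12,j+\frac12,0)$,
$i,j\in\Z$. Every new particle is a centre of symmetry of $\Lambda_1$, so it
feels no force. The new layer is odd under the reflections in the planes
$x_1=k$ and $x_2=l$, $k,l\in\Z$. Its field is thus normal to all these planes,
and so it vanishes on $\Z^2\times\R$.

Hence $\Lambda_1$ is an equilibrium of finite local complexity. It is not
periodic, and it agrees with $\Lambda_2$ on a half-space. For mixtures in three
dimensions, the additional assumptions in Theorems \ref{main} and \ref{unique}
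can therefore not be omitted.

\end{document}
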